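\documentclass[12pt]{article}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Ob}{{\mathcal Ob}}
\newcommand{\wOb}{\wt{\Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\bPhi}{\mathbf{\Phi}}

\begin{document}
\parskip = 2mm
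\begin{center}
{\bf\Large Recovering $(P,\wt{P})$-structures from the C-systems defined by universe categories}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Voevodsky constructed a $(\Pi,\lambda)$-structure on $CC(\cC,p)$ from a $(P,\wt P)$-structure on $p$. He showed that the construction is bijective under a hypothesis that no Kan fibration satisfies. We replace this hypothesis by a weaker one. For a Kan fibration over a Kan complex that has a $(P,\wt P)$-structure, we prove that the construction is bijective unless all contexts are nerves of groupoids or all contexts are disjoint unions of complexes $K(G,n)$ with the same $n$. As a condition on the contexts this is the best possible, and univalence is not a substitute for it.

We then prove a converse to the functoriality theorem. In particular, outside the two exceptional cases, the C-system with its $(\Pi,\lambda)$-structure determines the fibration and its $(P,\wt P)$-structure up to isomorphism and passage to opposite simplicial sets.
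\end{abstract}

\tableofcontents

\section{Introduction}

C-systems are Voevodsky's version of the contextual categories of Cartmell \cite{Cartmell}. A universe $p:\wt U\sr U$ in a category $\cC$ with a final object defines a C-system $CC(\cC,p)$ and a fully faithful functor $int:CC(\cC,p)\sr\cC$, see \cite{V1}. We call the objects in the essential image of $int$ the {\em contexts} of $p$. The rules for dependent products, including the $\beta$- and $\eta$-rules, are expressed on a C-system by a $(\Pi,\lambda)$-structure \cite{V2}.

For locally cartesian closed $\cC$, the main result of \cite{V4}, Construction 2.4, is a function
$$\nu:\{(P,\wt P)\mbox{-structures on }p\}\sr\{(\Pi,\lambda)\mbox{-structures on }CC(\cC,p)\}.$$
It is functorial \cite[Theorem 3.3]{V4}. It is bijective if the restricted Yoneda functor
$$N=Yo\circ int^{\circ}:\cC\sr PreShv(CC(\cC,p))$$
is fully faithful \cite[Lemma 2.6]{V4}, and Voevodsky points out that this allows one to prove the non-existence of $(\Pi,\lambda)$-structures. The hypothesis fails, however, in the simplicial model \cite{KL} for which the construction was designed. If $p$ is any Kan fibration then its contexts are Kan complexes, and $N$ takes the inclusion $\partial\Delta^1\sr\Delta^1$ to an isomorphism.

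In this paper we determine what remains true. Theorem \ref{th.general} gives bijectivity in any locally cartesian closed category under a weaker hypothesis, and shows that this hypothesis is necessary if one also wants bijectivity for the mixed structures of \cite[Remark 2.9]{V4}. It applies to the simplicial model and to all sufficiently large universes in the type-theoretic model toposes of \cite{Shulman}.

Our main result, Theorem \ref{th.main}, concerns an arbitrary Kan fibration $p$ over a non-empty Kan complex. We assume nothing about its size, its univalence, or its closure under other type formers. Suppose that $p$ has a $(P,\wt P)$-structure. Then $\nu$ is a bijection unless
\begin{enumerate}
\item all contexts are nerves of groupoids, or
\item for some $n\ge 2$, all contexts are disjoint unions of minimal Eilenberg--MacLane complexes $K(G,n)$.
\end{enumerate}
Both cases occur. Whenever $p$ is in one of them, $\nu$ fails to be bijective for an explicit fibration with the same contexts as $p$.

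It is not necessary to know in advance that a $(P,\wt P)$-structure exists. If a single fiber of $p$ has an edge with two different ends and is not the nerve of a groupoid, then $\nu$ is a bijection (Corollary \ref{cor.fiber}). One might hope to replace the condition on edges by univalence. This is impossible: in Example \ref{ex.univalent} a univalent $p$ has no $(P,\wt P)$-structure although its C-system has a $(\Pi,\lambda)$-structure. We also obtain a non-existence result of the kind that Voevodsky had in mind. The C-system of the minimal model of the universal Kan fibration has no $(\Pi,\lambda)$-structure (Example \ref{ex.minimal}).

In the last section we reverse the functoriality theorem. Let $p$ have a $(P,\wt P)$-structure and be in neither exceptional case. By Theorem \ref{th.functor}, the fully faithful $(\Pi,\lambda)$-homomorphisms from $CC(\sSet,p)$ to $CC(\sSet,p')$ correspond bijectively to the structure-preserving pullback squares from $p$ or $p^{op}$ to $p'$. By Theorem \ref{th.all}, below the first measurable cardinal every other $(\Pi,\lambda)$-homomorphism takes homotopic morphisms to equal ones.

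The closest earlier result known to us is \cite[Lemma 2.6]{V4}. The constructions of Kapulkin and Lumsdaine \cite{KL} and of Lumsdaine and Warren \cite{LW} go, like $\nu$, from structure on a category to strict structure on a model. Awodey \cite{Awodey} for natural models, and Hua and Xu \cite{HuaXu} for $\pi$-clans, show that strict dependent products are equivalent to a pullback square. In those results the products are given over all objects of the base category, so that the Yoneda lemma applies. Here they are given only over the contexts, and $U$ is usually not a context. We use the notion of density, due to Isbell \cite{Isbell}, a strict analog of cellularity \cite{Farjoun}, and the functor $k_!$ of Joyal and Tierney \cite{JT}. The ultrafilter argument in Theorem \ref{th.all} adapts the one used by Trnkov\'a \cite{Trnkova} and Blass \cite{Blass} for endofunctors of the category of sets.

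Two things are not done. We do not list the $(\Pi,\lambda)$-structures when no context has an edge with different ends. Except for the universal Kan fibration, we do not describe the homomorphisms that identify homotopic morphisms.

Unlike \cite{V4}, we use excluded middle and the axiom of choice. We keep two conventions of that paper. Constructions are presented as Problem--Construction pairs, and composition is in the diagrammatic order, so that $f\circ g$ means $f$ followed by $g$.

\section{From $(\Pi,\lambda)$- to $(P,\wt P)$-structures -- the construction}

In this section $(\cC,p)$ is a locally cartesian closed universe category with a binary product structure. We write $f_*$ for the right adjoint of the pullback functor $f^*$, so that $I_p(V)=p_*(\wt U\times V)$. Put
$$X=I_p(U),\qquad \wt X=I_p(\wt U),\qquad q=I_p(p):\wt X\sr X.$$
A morphism $V\sr X$ is a pair of morphisms $A:V\sr U$ and $B:(V;A)\sr U$, where $(V;A)$ is the chosen pullback of $p$. The pullback of $q$ along it is the dependent product of $(V;A,B)$ along $(V;A)\sr V$.

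Let $\Sq(f,g)$ be the set of pullback squares with left side $f$ and right side $g$. A $(P,\wt P)$-structure, or $P$-structure for short, is an element of $\Sq(q,p)$. The isomorphisms $\mu_n,\wt\mu_n$ of \cite[Sec.~2.6]{V3} identify $\partial:\wOb_2\sr\Ob_2$ with $Nq$ and $\partial:\wOb_1\sr\Ob_1$ with $Np$. We therefore regard a $(\Pi,\lambda)$-structure as a pullback square
$$\begin{CD}
N\wt X @>\lambda>> N\wt U\\
@VNqVV @VVNpV\\
NX @>\Pi>> NU.
\end{CD}$$
With this identification $\nu$ is the application of $N$. Pre-structures of both kinds are the corresponding commutative squares. More generally, for any pullback $p':\wt U'\sr U'$ of $p$ the functor $N$ defines
$$\nu_{p'}:\Sq(q,p')\sr\Sq(Nq,Np').$$
The domain of $\nu_{p'}$ is the set of mixed structures on $(p,p,p')$ of \cite[Remark 2.9]{V4}.

An object is a context if and only if its morphism to $pt$ is, up to isomorphism, a finite composition of pullbacks of $p$. Let $\cD$ be the full subcategory of the retracts of contexts. It is closed under finite products, and $(\Gamma;A)\in\cD$ whenever $\Gamma\in\cD$. Presheaves extend uniquely to retracts. Hence a morphism $\alpha:NV\sr NW$ is the same as a rule that assigns to each $x:\Gamma\sr V$ with $\Gamma\in\cD$ a morphism $\alpha(x):\Gamma\sr W$, such that $\alpha(g\circ x)=g\circ\alpha(x)$ for all $g$ in $\cD$.

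\begin{definition}
An object $V$ is {\em recoverable} if $\Hom(V,W)\sr\Hom(NV,NW)$ is bijective for all $W$. It is {\em cellular} if $\Hom(V,-)$ inverts every morphism that $N$ inverts.
\end{definition}

An object is recoverable exactly when it is the colimit of the canonical diagram of the contexts over it. Contexts are cellular, and so are retracts and colimits of cellular objects. By the Yoneda lemma, a morphism between cellular objects that $N$ inverts is an isomorphism.

For $x:\Gamma\sr X$ put $\wt X_x=\Gamma\times_X\wt X$ and let $\wt x:\wt X_x\sr\wt X$ be the projection. Consider the condition
\begin{equation}
\wt X_x\mbox{ is cellular for all }\Gamma\in\cD\mbox{ and }x:\Gamma\sr X.\tag{$*$}
\end{equation}
It holds if $\Sq(q,p')$ is non-empty for some pullback $p'$ of $p$, because then $\wt X_x\in\cD$.

\begin{lemma}\label{l.local}
Assume $(*)$. Let $p'$ be a pullback of $p$ and let $(\Pi,\lambda)\in\Sq(Nq,Np')$. Then for $\Gamma\in\cD$ and $x:\Gamma\sr X$ one has $\wt X_x\in\cD$, and the square
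$$\begin{CD}
\wt X_x @>\lambda(\wt x)>> \wt U'\\
@VVV @VVp'V\\
\Gamma @>\Pi(x)>> U'
\end{CD}$$
is a pullback.
\end{lemma}
\begin{proof}
Let $Y\in\cD$ be the pullback of $\wt U'$ along $\Pi(x)$. Since $(\Pi,\lambda)$ is a pullback square, $(g,y)\mapsto(g,\lambda(y))$ is a bijection $\Hom(\Gamma',\wt X_x)\sr\Hom(\Gamma',Y)$, natural in $\Gamma'\in\cD$. By the Yoneda lemma its inverse is induced by a morphism $d:Y\sr\wt X_x$. Both objects are cellular and $N$ inverts $d$, so $d$ is an isomorphism. In particular $\wt X_x\in\cD$. Applying the bijection to the identity of $\wt X_x$, we find that the components of $d^{-1}$ are the projection to $\Gamma$ and $\lambda(\wt x)$.
\end{proof}

\begin{problem}
In the situation of Lemma \ref{l.local}, let $M$ be the colimit of a diagram $(\Gamma_i)$ in $\cD$ and let $r:M\sr X$ be a morphism. To construct an element of $\Sq(r^*q,p')$.
\end{problem}
\begin{construction}\label{c.main}
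Let $x_i:\Gamma_i\sr X$ be the components of $r$. The morphisms $\Pi(x_i)$ form a cocone and define $P:M\sr U'$. Colimits in a locally cartesian closed category are stable under pullback, so $M\times_X\wt X$ is the colimit of the $\wt X_{x_i}$. The morphisms $\lambda(\wt x_i)$ therefore define $\wt P:M\times_X\wt X\sr\wt U'$ over $P$. The comparison morphism $M\times_X\wt X\sr M\times_{U'}\wt U'$ is the colimit of the comparison morphisms over the $\Gamma_i$. These are isomorphisms by Lemma \ref{l.local}, so $(P,\wt P)$ is a pullback square.
\end{construction}

\begin{theorem}\label{th.general}
Let $p'$ be a pullback of $p$, for example $p'=p$.
\begin{enumerate}
\item Suppose that $X$ is a retract of a colimit of objects of $\cD$. Then $\nu_{p'}$ is injective. Its domain is non-empty if and only if its codomain is non-empty and $(*)$ holds.
\item If $X$ is recoverable and $(*)$ holds, then $\nu_{p'}$ is bijective.
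\item If $p$ has a $P$-structure, then the functions $\nu_{p'}$ are bijective for all pullbacks $p'$ of $p$ if and only if $X$ is recoverable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose $r:M\sr X$ as above with a section $s$. The $x_i$ are jointly epimorphic. So are the $\wt x_i$, since $M\times_X\wt X\sr\wt X$ has a section. If $\Sq(q,p')$ is non-empty, then $(*)$ holds and the domains of all these morphisms are in $\cD$. Hence a square is determined by its image under $N$. Conversely, under $(*)$ an element of the codomain gives an element of $\Sq(r^*q,p')$ by Construction \ref{c.main}, and $q$ is the pullback of $r^*q$ along $s$.

(2) Injectivity follows from (1). Given $(\Pi,\lambda)$, apply Construction \ref{c.main} to the canonical diagram, with $r=Id_X$. Then $NP=\Pi$. For a context $\Gamma$ and $y:\Gamma\sr\wt X$, put $x=y\circ q$ and $t=(Id,y):\Gamma\sr\wt X_x$. Then
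$$y\circ\wt P=t\circ\wt x\circ\wt P=t\circ\lambda(\wt x)=\lambda(y),$$
so $N\wt P=\lambda$.

(3) One direction is (2). For the other, take $p'=p\times Id_W$ with $W$ arbitrary. Then $\nu_{p'}$ is the product of $\nu$ and $\Hom(X,W)\sr\Hom(NX,NW)$. The first factor is a bijection of non-empty sets, so the second is a bijection.
\end{proof}

If $N$ is fully faithful then all objects are recoverable, and hence cellular, so (2) contains the statement of \cite[Lemma 2.6]{V4} about structures. For pre-structures, bijectivity is immediate from the definition as soon as $X$ and $\wt X$ are recoverable. The next lemma supplies recoverable objects.

\begin{lemma}\label{l.wfs}
Suppose that $\cC$ has pushouts, a dense full subcategory $\mathcal G$, and a weak factorization system $(\mathcal L,\mathcal R)$ such that $p$ and $U\sr pt$ are in $\mathcal R$. Suppose that for each $g\in\mathcal G$ there are morphisms
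$$\iota:g\sr E_g,\qquad (j_1,j_2):E_g\amalg_gE_g\sr W_g$$
in $\mathcal L$ with $E_g,W_g\in\cD$. Then every fibrant object, that is, every $V$ with $V\sr pt$ in $\mathcal R$, is recoverable.
\end{lemma}
\begin{proof}
Let $\alpha:NV\sr NW$. For $x:g\sr V$ choose an extension $e:E_g\sr V$ and put $\beta(x)=\iota\circ\alpha(e)$. If $e'$ is another extension, there is $w:W_g\sr V$ with $e=j_1\circ w$ and $e'=j_2\circ w$. Then
$$\iota\circ\alpha(e)=\iota\circ j_1\circ\alpha(w)=\iota\circ j_2\circ\alpha(w)=\iota\circ\alpha(e'),$$
so $\beta$ does not depend on the choice.

Objects $\Gamma$ of $\cD$ are fibrant, so every $u:g\sr\Gamma$ extends to $E_g$. It follows that
\begin{equation}\label{eq.beta}
\beta(u\circ v)=u\circ\alpha(v)\quad\mbox{for all }v:\Gamma\sr V.
\end{equation}
For $\theta:g'\sr g$ in $\mathcal G$, this gives $\beta(\theta\circ x)=\theta\circ\iota\circ\alpha(e)=\theta\circ\beta(x)$. By density there is a unique $f:V\sr W$ with $x\circ f=\beta(x)$ for all $x$. By (\ref{eq.beta}) and density, $Nf=\alpha$. Any $f'$ with $Nf'=\alpha$ satisfies $x\circ f'=\beta(x)$ and so equals $f$.
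\end{proof}

\begin{corollary}\label{cor.large}
Let $\cC$ be locally presentable and locally cartesian closed, with a weak factorization system such that $\mathcal L$ is stable under pullback along $\mathcal R$. There is a set $\mathcal T$ of fibrant objects with the following property. If $p\in\mathcal R$ has a fibrant base and the members of $\mathcal T$ are retracts of contexts of $p$, then $\nu$ is bijective, on structures and on pre-structures.
\end{corollary}
\begin{proof}
Choose a small dense $\mathcal G$, obtain fibrant $E_g$ and $W_g$ by factorization, and let $\mathcal T$ consist of these objects. Since $p^*$ preserves $\mathcal L$, the functor $p_*$ preserves $\mathcal R$. Hence $q$ and $X\sr U$ are in $\mathcal R$. Thus $X$, $\wt X$ and the $\wt X_x$ are fibrant. They are recoverable by Lemma \ref{l.wfs}, and Theorem \ref{th.general}(2) applies.
\end{proof}

The hypothesis on $(\mathcal L,\mathcal R)$ holds for the trivial cofibrations and fibrations of a right proper model structure whose cofibrations are the monomorphisms. So the corollary applies to the universes of \cite{Shulman} when their cardinal bound is large enough.

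We will also need the following standard fact.

\begin{lemma}\label{l.exp}
If $p$ has a $P$-structure and $\Gamma$ is a context, then $(-)^\Gamma$ takes pullbacks of $p$ to pullbacks of $p$. Hence the class of contexts and the class $\cD$ are closed under the exponentials of $\cC$.
\end{lemma}
\begin{proof}
Let $f:A\sr B$ be a pullback of $p$, and let $g:V'\sr V$ be a morphism over $A$ that is a pullback of $p$. Comparing universal properties, $f_*(g)$ is the dependent product along $f^*f_*V\sr f_*V$ of the pullback of $g$ along the counit $f^*f_*V\sr V$. It is therefore a pullback of $q$, and so of $p$. The functor $(-)^\Gamma$ is the composition of $\Gamma\times-$ with finitely many such functors $f_*$.
\end{proof}

\section{From $(\Pi,\lambda)$- to $(P,\wt P)$-structures -- Kan fibrations}

We use the elementary theory of Kan complexes, minimal complexes and Eilenberg subcomplexes as in \cite{GJ,May}. In particular, a contractible Kan complex is {\em injective}: morphisms to it extend along all monomorphisms. Two edges are called {\em homotopic} if they are homotopic relative to their ends. An edge is {\em proper} if its ends are different. We write $K(G,n)$ for the standard minimal Eilenberg--MacLane complex, and allow $G=0$. Fibers are taken over vertices.

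\begin{definition}
A {\em Kan universe} is a universe $p:\wt U\sr U$ in $\sSet$ such that $p$ is a Kan fibration and $U$ is a non-empty Kan complex.

A class of Kan complexes is {\em exceptional} if all its members are nerves of groupoids, or if there is $n\ge2$ such that every component of every member is isomorphic to some $K(G,n)$. A Kan universe is exceptional if its class of contexts is.
\end{definition}

For a Kan universe the fibers of $p$ are contexts, and the objects of $\cD$ are Kan complexes. As in the proof of Corollary \ref{cor.large}, $q$ is a Kan fibration between Kan complexes.

For a set $S$ let $E(S)$ be the simplicial set whose $m$-simplices are all functions $\{0,\dots,m\}\sr S$. A morphism $V\sr E(S)$ is the same as a function $V_0\sr S$. Put $E^n=E(\{0,\dots,n\})$. The inclusion $\Delta^n\subset E^n$ is anodyne. For every $V$, the natural morphism
$$V\sr k_!V=\mathop{\rm colim}_{\Delta^n\sr V}E^n$$
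is a monomorphism and a weak equivalence \cite[\S1]{JT}. Consequently,
\begin{equation}\label{eq.retract}
\mbox{every Kan complex is a retract of a colimit of complexes }E^n.
\end{equation}

Let $Z$ be the $1$-coskeleton of the graph with vertices $0,1$ and four non-degenerate edges
$$a_1,a_2:0\sr1,\qquad b_1,b_2:1\sr0.$$
A morphism $V\sr Z$ consists of an arbitrary coloring of the vertices of $V$ by $0$ and $1$, and an arbitrary labeling by $1$ and $2$ of the edges whose ends have different colors. So $Z$ is injective. The four morphisms $E^1\sr Z$ that are the identity on vertices will be denoted by $(a_i,b_j)$. In all there are ten morphisms $E^1\sr Z$.

\begin{lemma}\label{l.retracts}
Let $\cD$ be a class of Kan complexes closed under finite products and retracts.
\begin{enumerate}
\item If some member has a proper edge, then all $E^n$ are in $\cD$.
\item If in addition some member has two distinct homotopic edges, then $Z\in\cD$.
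\end{enumerate}
\end{lemma}
\begin{proof}
(1) A proper edge of $\Gamma$ extends to a morphism $E^1\sr\Gamma$. A coloring that separates its ends gives a retraction. The complex $E^n$ is a retract of $(E^1)^n$.

(2) Let $a\neq a'$ be homotopic edges of $\Gamma$ from $x$ to $y$, and let the edge $c$ represent their inverse in the fundamental groupoid. Define $\sk_1Z\sr\Gamma\times\Gamma\times E^1$ by $0\mapsto(x,y,0)$, $1\mapsto(y,x,1)$ and
$$a_1\mapsto(a,c,01),\quad a_2\mapsto(a',c,01),\quad b_1\mapsto(c,a,10),\quad b_2\mapsto(c,a',10).$$
This is a monomorphism. It is trivial on $\pi_1$, hence null-homotopic, and so it extends to $Z$. By injectivity the inclusion $\sk_1Z\sr Z$ extends to $\Gamma\times\Gamma\times E^1\sr Z$. The resulting endomorphism of $Z$ is the identity on the $1$-skeleton, so it is the identity.
\end{proof}

\begin{theorem}\label{th.edge}
Let $p$ be a Kan universe such that some context has a proper edge. Then $\nu$ is injective, and $CC(\sSet,p)$ has a $(\Pi,\lambda)$-structure if and only if $p$ has a $P$-structure.
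\end{theorem}
\begin{proof}
By Lemma \ref{l.retracts}(1) and (\ref{eq.retract}), every Kan complex is a retract of a colimit of objects of $\cD$, and so is cellular. This applies to $X$ and to the $\wt X_x$. Now use Theorem \ref{th.general}(1).
\end{proof}

\begin{lemma}\label{l.W}
There is an anodyne morphism $(j_1,j_2):E^n\amalg_{\Delta^n}E^n\sr E^n\times Z^n$.
\end{lemma}
\begin{proof}
Both sides are weakly contractible, so it suffices to find a monomorphism. Its first component is the folding map. For $1\le k\le n$ define the $k$-th morphism to $Z$ as follows. A vertex $i$ has color $0$ if $i<k$ and color $1$ otherwise. An edge with differently colored ends has label $2$ if it lies only in the second copy of $E^n$, and label $1$ otherwise. A simplex of $E^n$ outside $\Delta^n$ has an edge from some $i$ to some $j<i$. The $i$-th morphism to $Z$ separates its two copies.
\end{proof}

\begin{definition}
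A Kan universe is {\em ample} if $Z$ is a retract of one of its contexts.
\end{definition}

For example, let $\kappa$ be inaccessible and let $p_\kappa:\wt U_\kappa\sr U_\kappa$ be the universe of the simplicial model. By \cite{KL} it is a univalent Kan universe, its pullbacks are exactly the $\kappa$-small Kan fibrations, and it has a $P$-structure. It is ample because $Z$ is one of its fibers.

\begin{proposition}\label{p.dense}
For a Kan universe $p$ the following are equivalent:
\begin{enumerate}
\item $p$ is ample;
\item every Kan complex is recoverable;
\item $\Hom(Z,Z)\sr\Hom(NZ,NZ)$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas \ref{l.wfs} and \ref{l.W}, with $\mathcal G=\{\Delta^n\}$, show that (1) implies (2). Clearly (2) implies (3). Suppose that $p$ is not ample.

If no object of $\cD$ has a proper edge, then the automorphism of $Z$ that exchanges the labels induces the identity of $NZ$, and (3) fails.

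Otherwise, by Lemma \ref{l.retracts}, $E^1\in\cD$ and homotopic edges in objects of $\cD$ are equal. Each edge $e$ of such an object then has a unique inverse edge $e^{-1}$, and morphisms preserve inverses. Define $\alpha:NZ\sr NZ$ by keeping the colors and giving $e$ the old label of $e^{-1}$. The morphisms $(a_1,b_1)$ and $(a_1,b_2)$ agree on the edge $01$, while their images $(a_1,b_1)$ and $(a_2,b_1)$ under $\alpha$ do not. So $\alpha$ is not induced by an endomorphism of $Z$, and (3) fails again.
\end{proof}

We now show that closure under exponentials almost always produces $Z$.

\begin{theorem}\label{th.trichotomy}
Let $\cD$ be a class of Kan complexes closed under finite products, retracts and exponentials. Then either $Z\in\cD$ or $\cD$ is exceptional.
\end{theorem}
\begin{proof}
Assume that $Z\notin\cD$.

{\em Case 1: some member has a proper edge.} By Lemma \ref{l.retracts} all $E^n$ are in $\cD$, and homotopic edges in members are equal. Let $F\in\cD$. The trivial fibration $F^{E^n}\sr F^{\Delta^n}$ has a section, so $F^{\Delta^n}\in\cD$. The inclusion
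$$J=(\partial\Delta^1\times\Delta^n)\cup(\Delta^1\times\{0\})\subset\Delta^1\times\Delta^n$$
is anodyne. Two morphisms $\Delta^1\times\Delta^n\sr F$ that agree on $J$ are therefore homotopic relative to $J$. They are then homotopic as edges of $F^{\Delta^n}$, and so they are equal.

The epimorphism $\Delta^1\times\Delta^n\sr\Delta^{n+1}$ given by $(0,i)\mapsto0$ and $(1,i)\mapsto i+1$ takes $J$ to the union of the edge $01$ and the $0$-th face. So an $(n+1)$-simplex of $F$ is determined by this edge and this face. By induction a simplex is determined by its chain of consecutive edges. Every such chain occurs because $F$ is a Kan complex. Thus $F$ is the nerve of a category, which must be a groupoid.

{\em Case 2: no member has a proper edge.} Applying this to exponentials, we see that
\begin{equation}\label{eq.rigid}
\mbox{homotopic morphisms between members of }\cD\mbox{ are equal.}
\end{equation}
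A Kan complex has a deformation retraction onto a minimal subcomplex, so all members are minimal. If all of them are discrete we are done. Otherwise let $n\ge1$ be the least positive dimension in which some member $\Gamma$ has a non-degenerate simplex $z$. Every component of every member then has a single simplex in each dimension less than $n$. In particular $z$ defines a morphism $\Delta^n/\partial\Delta^n\sr\Gamma$, which is a monomorphism by the Eilenberg--Zilber lemma.

We will show that $\pi_m(F,v)=0$ for all $F\in\cD$, $v\in F_0$ and $m>n$. This suffices, since a connected minimal complex whose homotopy is concentrated in degree $n$ is a $K(G,n)$, and $K(G,1)$ is the nerve of $G$.

Let $S$ be the finite set of monotone surjections $[m]\sr[n]$. An element of $S$ is specified by choosing the $n$ steps, out of $m$, at which it increases. Put
$$L=\Gamma^S\in\cD,\qquad \rho=(\sigma^*z)_{\sigma\in S}\in L_m.$$
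The components of $d_0\rho$ include $\tau^*z$ for every monotone surjection $\tau:[m-1]\sr[n]$. Each step is a step of increase for some $\tau$, so $d_0\rho$ is non-degenerate.

Moreover $d_0\rho\ne d_i\rho$ for $i>0$. For $i=1$, choose $\sigma$ beginning with $0,1,1$. Then $d_1\sigma$ is surjective and $d_0\sigma$ is not. For $i\ge2$, choose $\sigma$ beginning with $0,0,1$. Then $d_0\sigma$ is surjective and begins with $0,1$, while $d_i\sigma$ begins with $0,0$. Both choices are possible because $m>n\ge1$. In both cases $d_0\sigma$ and $d_i\sigma$ remain different in $\Delta^n/\partial\Delta^n$.

Let $a\in\pi_m(F,v)$. Let $c$ be the normalized $(m-1)$-cochain on $L$ with value $a$ on $d_0\rho$ and $0$ elsewhere. By the above, $(\delta c)(\rho)=a$. Define $f:\sk_mL\sr F$ by sending $\sk_{m-1}L$ to $v$, and each non-degenerate $m$-simplex $y$ to a simplex with constant boundary that represents $(\delta c)(y)$. Then $f$ takes values in the $(m-1)$-connected Eilenberg subcomplex $F'$ of $F$ at $v$.

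By the Hopf--Whitney theorem \cite[Ch.~V]{Whitehead}, homotopy classes of morphisms $\sk_mL\sr F'$ correspond bijectively to elements of $H^m(\sk_mL;\pi_m(F,v))$, and $f$ corresponds to the class of $\delta c$. So $f$ is null-homotopic. By the homotopy extension property it extends to a morphism $L\sr F$ homotopic to the constant morphism at $v$. By (\ref{eq.rigid}) this extension is constant. Since $f(\rho)$ represents $a$, we get $a=0$.
\end{proof}

If $CC(\sSet,p)$ has no $(\Pi,\lambda)$-structure, then $\nu$ is a bijection of empty sets. The following theorem covers all other Kan universes.

\begin{theorem}\label{th.main}
Let $p$ be a Kan universe such that $CC(\sSet,p)$ has a $(\Pi,\lambda)$-structure. The following are equivalent:
\begin{enumerate}
\item some context has a proper edge and some context is not the nerve of a groupoid;
\item $p$ has a $P$-structure and is not exceptional;
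\item $p$ is ample;
\item for $p$, and for every Kan universe with the same contexts, $\nu$ is bijective on structures and on pre-structures;
\item for the Kan universe $p_Z=p\times Id_Z$, the function $\nu$ is bijective on structures.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) implies (2) by Theorem \ref{th.edge}, since $K(G,n)$ has no proper edges. (2) implies (3) by Lemma \ref{l.exp} and Theorem \ref{th.trichotomy}. (3) implies (1), because a context with retract $Z$ has two distinct homotopic proper edges.

Assume (3). It depends only on the contexts, so it suffices to prove (4) for $p$. By Proposition \ref{p.dense} the Kan complexes $X$, $\wt X$ and $\wt X_x$ are recoverable. This gives the statement for pre-structures, and Theorem \ref{th.general}(2) gives it for structures.

Each of $p$ and $p_Z$ is a pullback of the other, so they have the same contexts, and (4) implies (5).

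Assume (5). Let $q_Z:\wt X_Z\sr X_Z$ be the morphism $q$ formed for $p_Z$. It is the pullback of $q$ along the morphism $X_Z\sr X$ that forgets the $Z$-components. The function $\nu$ for $p_Z$ is the product of the functions
$$\Sq(q_Z,p)\sr\Sq(Nq_Z,Np),\qquad \Hom(X_Z,Z)\sr\Hom(NX_Z,NZ).$$
Both codomains are non-empty, the first because $\Sq(Nq,Np)$ is non-empty. Hence both functions are bijective. The projection $X_Z\sr U\times Z\sr Z$ has a section, obtained from a vertex of $U$ and a constant family. So $\Hom(Z,Z)\sr\Hom(NZ,NZ)$ is a retract of a bijection and is itself a bijection. Proposition \ref{p.dense} gives (3).
\end{proof}

\begin{corollary}\label{cor.fiber}
Let $p$ be a Kan universe with a fiber that has a proper edge and is not the nerve of a groupoid. Then every $(\Pi,\lambda)$-structure on $CC(\sSet,p)$ comes from a unique $P$-structure on $p$. In particular this holds for $p_\kappa$.
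\end{corollary}

\begin{remark}
Suppose that all contexts are nerves of groupoids and that one of them has a proper edge. The $(\Pi,\lambda)$-structures can then be described in another category. The forgetful functor from presheaves on non-empty finite sets to $\sSet$ has a right adjoint $R$, with $(RV)_n=\Hom(E^n,V)$. The counit is invertible on nerves of groupoids, so $\Hom(\Gamma,V)=\Hom(R\Gamma,RV)$ for every context $\Gamma$. Hence $R$ induces an isomorphism from the C-system of $p$ to that of $Rp$. The representable presheaves $RE^n$ are retracts of contexts of $Rp$, so the functor $N$ for $Rp$ is fully faithful. By \cite[Lemma 2.6]{V4}, the $(\Pi,\lambda)$-structures on $CC(\sSet,p)$ correspond bijectively to the $P$-structures on $Rp$.
\end{remark}

\begin{example}
Both kinds of exceptional universes with $P$-structures exist. For a set $\mathcal F$ of Kan complexes consider $p:\coprod_{F\in\mathcal F}F\sr\mathcal F$, with discrete base. Then $X$ is discrete. The fibers of $q$ are the products $\prod_cB_c^{A_c}$, where the $A_c$ are the components of a member of $\mathcal F$ and $B_c\in\mathcal F$. A $P$-structure exists if and only if these products are isomorphic to members of $\mathcal F$.

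This holds if $\mathcal F$ represents the nerves of finite groupoids. It also holds if $\mathcal F$ represents the finite disjoint unions of complexes $K(G,n)$, with $G$ finite abelian and $n\ge2$ fixed, because
$$K(G,n)^{K(G',n)}\cong\Hom(G',G)\times K(G,n).$$
Indeed, an $m$-simplex of the left side is a normalized $n$-cocycle on $\Delta^m\times K(G',n)$. It differs by a coboundary from the cocycle defined by a unique homomorphism $G'\sr G$, and every normalized $(n-1)$-cochain comes from $\Delta^m$.
\end{example}

\begin{example}\label{ex.univalent}
The proper edge in Theorem \ref{th.edge} is needed, even for univalent $p$. Call a Kan complex {\em thin} if each of its components is contractible and has one vertex. Let $U\subset U_\kappa$ consist of the simplices all of whose vertices have thin fibers, and let $p$ be the restriction of $p_\kappa$ to $U$. Then $U$ is a Kan complex. The path spaces between its vertices are the same as in $U_\kappa$, so $p$ is univalent.

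A Kan fibration with thin base and thin fibers has a thin total space, so all contexts are thin. The $1$-coskeleton $F$ of $\Delta^1/\partial\Delta^1$ is a fiber of $p$. The complex $F^F$ is contractible and has more than one vertex, so it is not a context. By Lemma \ref{l.exp}, $p$ has no $P$-structure.

Let $X'\subset X$ consist of the simplices all of whose edges are null-homotopic loops. Let $\wt X'\subset\wt X$ consist of the simplices over $X'$ all of whose vertices coincide, and let $q':\wt X'\sr X'$ be the restriction of $q$. Since contexts are thin, $Nq'=Nq$.

The morphism $q'$ is a Kan fibration. For horns of dimension at least $2$ any filler in $\wt X$ will do, since it has no new vertices. In dimension $1$ we must lift a null-homotopic loop to a loop at a given vertex. Choose a $2$-simplex whose faces are this loop and two degenerate edges, and lift it starting from the horn formed by two degenerate edges.

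A fiber $Y$ of $q$ is the space of sections of a fibration whose fibers have contractible components, so $Y$ has contractible components. The corresponding fiber of $q'$ is the disjoint union of the one-vertex Eilenberg subcomplexes of $Y$ at all its vertices, and so it is thin. Also $q'$ is $\kappa$-small, since $q$ is. Hence $q'$ is a pullback of $p_\kappa$ along a morphism with values in $U$. Applying $N$ to the resulting element of $\Sq(q',p)$ gives a $(\Pi,\lambda)$-structure on $CC(\sSet,p)$.
\end{example}

\begin{example}\label{ex.minimal}
Let $p$ be a minimal fibration over $U_\kappa$ that is a fiberwise deformation retract of $p_\kappa$. Although $p$ is fiberwise equivalent to $p_\kappa$, its C-system has no $(\Pi,\lambda)$-structure.

Indeed, $F=K(\mathbb Z/2,1)$ and the double covering $E^1\sr F$ are minimal. So $F$ is a fiber of $p$ and the covering is a pullback of $p$. Hence $E^1$ is a context. If a $(\Pi,\lambda)$-structure existed, $p$ would have a $P$-structure by Theorem \ref{th.edge}. Then $F^{E^1}$ would be isomorphic to a fiber of $p$ by Lemma \ref{l.exp}. But $F^{E^1}$ is connected and has two vertices, so it is not minimal.
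\end{example}

\section{From $(\Pi,\lambda)$- to $(P,\wt P)$-structures -- the functoriality}

Let $\bPhi=(\Phi,\phi,\wt\phi):(\cC,p)\sr(\cC',p')$ be a universe category functor. Thus $\Phi$ preserves the final object and the chosen pullbacks of $p$, and $(\phi,\wt\phi)\in\Sq(\Phi(p),p')$. In \cite[\S4]{V1} Voevodsky associates to $\bPhi$ a homomorphism $H=H(\bPhi)$ of C-systems and a natural isomorphism $\psi(\Gamma):int'(H(\Gamma))\sr\Phi(int(\Gamma))$. For $F:int(\Gamma)\sr U$ write $H(\Gamma,F)=(H(\Gamma),F')$, and let $Q(F):int(\Gamma,F)\sr\wt U$ be the projection. The pair $(H,\psi)$ is characterized, by induction on length, by the naturality of $\psi$ and the equalities
\begin{equation}\label{eq.H}
F'=\psi(\Gamma)\circ\Phi(F)\circ\phi,\qquad Q(F')=\psi(\Gamma,F)\circ\Phi(Q(F))\circ\wt\phi.
\end{equation}
Suppose that both categories are locally cartesian closed and that $p$ and $p'$ have $P$-structures. Following \cite[Definition 3.2]{V4}, $\bPhi$ is a {\em $(P,\wt P)$-functor} if
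\begin{equation}\label{eq.P}
\Phi(P)\circ\phi=\xi\circ P',\qquad \Phi(\wt P)\circ\wt\phi=\wt\xi\circ\wt P',
\end{equation}
where $\xi:\Phi(X)\sr I_{p'}(U')$ and $\wt\xi:\Phi(\wt X)\sr I_{p'}(\wt U')$ are the comparison morphisms of \cite[Sec.~3.4]{V3}.

\begin{lemma}\label{l.converse}
Suppose that the morphisms $\Phi(x)$, for $x:int(\Gamma)\sr X$, are jointly epimorphic, and likewise for $\wt X$. Then $H(\bPhi)$ is a $(\Pi,\lambda)$-homomorphism if and only if $\bPhi$ is a $(P,\wt P)$-functor.
\end{lemma}
\begin{proof}
The ``if'' part is \cite[Theorem 3.3]{V4}. The computation in its proof shows, without using (\ref{eq.P}), that for $T\in\Ob_2(\Gamma)$ and $x=\mu_2(T)$ one has
$$\mu_1(H(\Pi(T)))=\psi(\Gamma)\circ\Phi(x)\circ\Phi(P)\circ\phi,$$
$$\mu_1(\Pi'(H(T)))=\psi(\Gamma)\circ\Phi(x)\circ\xi\circ P'.$$
Here $\psi(\Gamma)$ is invertible and $x$ is arbitrary. So if $H$ preserves $\Pi$, the first equality of (\ref{eq.P}) holds. The second follows in the same way from the preservation of $\lambda$.
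\end{proof}

It remains to find out which homomorphisms have the form $H(\bPhi)$. Let $op$ be the involution of $\sSet$ that takes a simplicial set to its opposite.

\begin{lemma}\label{l.two}
Let $B$ be a Kan complex with vertices $v_0\ne v_1$, and suppose that the only endomorphism of $B$ fixing both is the identity. Then $B$ is isomorphic to $E^1$ or to the discrete complex $\{0,1\}$, with $v_i$ corresponding to $i$.
\end{lemma}
\begin{proof}
Let $B'$ be $E^1$ if $v_0$ and $v_1$ are in one component, and $\{0,1\}$ otherwise. There are morphisms $B\sr B'$ and $B'\sr B$ that match $v_i$ with $i$. Both compositions are identities.
\end{proof}

\begin{proposition}\label{p.rigid}
Let $\cD$ be a full subcategory of Kan complexes that contains $Z$ and is closed under finite products and retracts. Let $h$ be a fully faithful functor from $\cD$ to Kan complexes that preserves finite products. Then there is exactly one pair consisting of $\Phi\in\{Id,op\}$ and an isomorphism $\Phi|_{\cD}\sr h$.
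\end{proposition}
\begin{proof}
{\em Step 1: the complexes $E^n$.} Since $h(pt)$ is final, $h$ identifies $V_0$ with $(hV)_0$. Lemma \ref{l.two} applies to $hE^1$. If $hE^1$ were discrete, $\Hom(E^1,Z)=\Hom(hE^1,hZ)$ would have four elements instead of ten. So $hE^1\cong E^1$. Then $hE^n$ is a retract of a power of $E^1$, and there is a unique isomorphism $hE^n\cong E^n$ that is the identity on vertices. Using it, we obtain bijections
$$\Hom(E^n,V)\sr\Hom(E^n,hV),\qquad e\mapsto he,$$
natural in $V$ and with respect to all morphisms $E^m\sr E^n$.

{\em Step 2: $hZ\cong Z$.} There is a homotopy $Z\times E^1\sr Z$ from the identity to a constant morphism. So $hZ$ is contractible, and hence injective. For $i<j$ let $E^{ij}\subset E^n$ be the copy of $E^1$ on the vertices $i,j$. For $n\ge 1$ a morphism $E^n\sr Z$ is determined by its restrictions to the $E^{ij}$. By Step 1 the same is true for $hZ$.

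Take two $n$-simplices of $hZ$ with the same edges. Extend both to $\Delta^n\cup\bigcup E^{ij}$, using the same morphisms on each $E^{ij}$, and then extend to $E^n$ by injectivity. The extensions are equal, so the simplices are equal. Together with injectivity this shows that $hZ$ is $1$-coskeletal.

If $hZ$ has $r_{xy}$ edges from $x$ to $y$, there are therefore $r_{xy}r_{yx}$ morphisms $E^1\sr hZ$ with vertices $x,y$. Comparing with $Z$ gives $r_{00}=r_{11}=1$ and $r_{01}r_{10}=4$. Since $Z$ has an automorphism that exchanges the vertices, $r_{01}=r_{10}=2$. Thus $hZ\cong Z$.

{\em Step 3: the orientation.} For $e,e':E^n\sr V$ write $e\sim e'$ if they agree on $\Delta^n$. For a Kan complex $V$ we have $V_n=\Hom(E^n,V)/\!\sim$.

By Step 2, the relation $he\sim he'$ divides the four morphisms $(a_i,b_j)$ into two pairs. It is preserved by the endomorphisms of $Z$ that fix the vertices, and these act on the indices $i$ and $j$ by arbitrary independent functions. This excludes the division by the parity of $i+j$. So the division is by $i$ or by $j$. The same argument applies to the relation ``$he$ and $he'$ agree on the edge $10$'', which gives a different division and hence the other one. After composing $h$ with $op$ if necessary, we may assume that the first division is by $i$.

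{\em Step 4: the isomorphism.} We claim that $e\sim e'$ implies $he\sim he'$. For morphisms $E^1\sr Z$ this follows from Step 3 and the automorphism that exchanges the vertices. It follows for morphisms $E^n\sr Z$ because $hZ$ is $1$-coskeletal. For morphisms $E^n\sr E^n$ it is trivial. Since $h$ preserves products, $hj_1\sim hj_2$ for the morphisms of Lemma \ref{l.W}. By that lemma any $e\sim e':E^n\sr V$ have the form $j_1\circ w$ and $j_2\circ w$. This proves the claim.

We obtain a natural morphism $\theta_V:V\sr hV$ that is the identity on vertices. It is then the identity for $V=E^n$, and by naturality $he=e\circ\theta_V$. So all the functors $\Hom(E^n,-)$ invert $\theta_V$. By (\ref{eq.retract}), so does $\Hom(Y,-)$ for every Kan complex $Y$. Hence $\theta_V$ is an isomorphism.

Finally, any isomorphism $\Phi|_{\cD}\sr h$ is the identity on vertices, by naturality for morphisms from $pt$. This determines it on the $E^n$, and so on all of $\cD$. For the original $h$, its existence forces the division of Step 3 to be by $i$ if $\Phi=Id$ and by $j$ if $\Phi=op$. So $\Phi$ is unique as well.
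\end{proof}

\begin{theorem}\label{th.functor}
Let $p$ and $p'$ be Kan universes, with $p$ ample.
\begin{enumerate}
\item The function $\bPhi\mapsto H(\bPhi)$ is a bijection from $\Sq(p,p')\amalg\Sq(p^{op},p')$, that is, from the universe category functors with $\Phi\in\{Id,op\}$, to the set of fully faithful homomorphisms $CC(\sSet,p)\sr CC(\sSet,p')$.
\item $H(\bPhi)$ is an isomorphism if and only if $\phi$ is.
\item Given $P$-structures on $p$ and $p'$, $H(\bPhi)$ is a $(\Pi,\lambda)$-homomorphism if and only if $\bPhi$ is a $(P,\wt P)$-functor.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The homomorphism $H(\bPhi)$ is fully faithful because $\Phi$, $int$ and $int'$ are. Conversely, let $H$ be a fully faithful homomorphism. Products in a C-system are iterated canonical pullbacks, so $H\circ int'$ preserves finite products. Extend it to a functor $h$ on the category $\cD$ of retracts of contexts. Proposition \ref{p.rigid} gives a unique $\Phi$ and a unique natural isomorphism $\psi(\Gamma):int'(H(\Gamma))\sr\Phi(int(\Gamma))$.

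The function $F\mapsto\psi(\Gamma)^{-1}\circ F'$ is natural in $\Gamma$. Since $\Phi$ is an involution, it defines a morphism $NU\sr N\Phi(U')$. As $U$ is recoverable, there is a unique $\phi$ that satisfies the first equality of (\ref{eq.H}).

Pairs consisting of $F$ and a section $o$ of $(\Gamma,F)\sr\Gamma$ correspond bijectively and naturally to morphisms $int(\Gamma)\sr\wt U$, by $o\mapsto o\circ Q(F)$. As $\wt U$ is recoverable, there is a unique $\wt\phi:\Phi(\wt U)\sr\wt U'$ with
$$H(o)\circ Q(F')=\psi(\Gamma)\circ\Phi(o\circ Q(F))\circ\wt\phi$$
for all $F$ and $o$. Composing with $p'$ gives $\wt\phi\circ p'=\Phi(p)\circ\phi$. The diagonal section over $(\Gamma,F)$ corresponds to $Q(F)$ and is preserved by $H$. Applying the formula to it gives the second equality of (\ref{eq.H}).

By (\ref{eq.H}) and the naturality of $\psi$, the morphism $\Phi(\wt U)\sr\Phi(U)\times_{U'}\wt U'$ becomes an isomorphism after base change along each $\Phi(F)$. Every simplex of $U$ is in the image of some $F$, since $E^n\in\cD$. So $(\phi,\wt\phi)$ is a pullback square, and $H=H(\Phi,\phi,\wt\phi)$ by (\ref{eq.H}). The morphisms $F$ are jointly surjective onto $U$, and the $Q(F)$ onto $\wt U$. Hence (\ref{eq.H}) determines $\phi$ and $\wt\phi$, which proves uniqueness.

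(2) If $\phi$ is invertible then so is $H$, by \cite[\S4]{V1}. If $H$ is invertible then, by (\ref{eq.H}), $\Hom(\Phi(\Gamma),-)$ inverts $\phi$ for all $\Gamma\in\cD$. Since $\Phi(E^n)\cong E^n$, it follows from (\ref{eq.retract}) that $\phi$ is invertible.

(3) Every simplex of $X$ or $\wt X$ is in the image of a context, so Lemma \ref{l.converse} applies.
\end{proof}

Together with Theorem \ref{th.main}, this says that two C-systems of ample Kan universes, with arbitrary $(\Pi,\lambda)$-structures, are isomorphic if and only if the universes with their corresponding $P$-structures are isomorphic, possibly after applying $op$ to one of them. We finish by showing that for $(\Pi,\lambda)$-homomorphisms full faithfulness is nearly automatic.

\begin{theorem}\label{th.all}
Let $p$ and $p'$ be Kan universes with $P$-structures, with $p$ not exceptional. Assume that every countably complete ultrafilter on the set of vertices of a context of $p$ is principal, that is, that these sets are smaller than every measurable cardinal. Let $H:CC(\sSet,p)\sr CC(\sSet,p')$ be a $(\Pi,\lambda)$-homomorphism. Then either $H$ takes homotopic morphisms to equal ones, or $H=H(\bPhi)$ for a unique $(P,\wt P)$-functor with $\Phi\in\{Id,op\}$.
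\end{theorem}
\begin{proof}
By Theorem \ref{th.main}, $p$ is ample. Let $h$ be the extension of $H\circ int'$ to $\cD$. It preserves finite products. The proof of Lemma \ref{l.exp} builds the exponential of two contexts, with its evaluation morphism, from canonical pullbacks, $\Pi$, and application, which is obtained by inverting $\lambda$. All of these are preserved by $H$. Hence $h$ preserves the exponentials of contexts, and so also those of their retracts.

Let $B=hE^1$ and let $v_0,v_1$ be the images of the vertices of $E^1$. A homotopy with values in a Kan complex extends to a homotopy parametrized by $E^1$. So if $v_0=v_1$, the first alternative holds. Assume that $v_0\ne v_1$. Then $V_0\sr(hV)_0$ is injective for all $V$, since morphisms to $E^1$ separate vertices. We will show that it is bijective. Applied to exponentials this shows that $h$ is fully faithful, and Theorem \ref{th.functor} completes the proof.

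{\em Step 1: $B\cong E^1$.} Evaluation at the two vertices is an isomorphism $(E^1)^{E^1}\sr E^1\times E^1$. So an endomorphism of $B$ is determined by its values at $v_0$ and $v_1$, and Lemma \ref{l.two} applies.

Suppose that $B$ is discrete. Let $c:Z\sr E^1$ be the identity on vertices and let $i=(a_1,b_1)$ be its section. Let $t:Z\times E^1\sr Z$ agree with the projection $pr$ on $Z\times\{0,1\}$ and give all other edges with differently colored ends the label $1$. Then $(Id,c)\circ t=c\circ i$. As $B$ is discrete, $ht=h(pr)$, so $h(c\circ i)=Id$ and $hZ\cong B$. Thus $h(Z^{E^1})\cong B^B$ has four vertices, while $Z^{E^1}$ has ten. This contradicts injectivity on vertices.

{\em Step 2: reduction to sets.} Let $V\in\cD$ and $S=V_0$. We have $(E^1)^V=E(2^S)$, and by Step 1 the set of vertices of $h((E^1)^V)$ is $2^{(hV)_0}$. If $S$ is empty, it follows that $(hV)_0$ is empty. Otherwise $E(S)$ is a retract of $E(2^S)$ and so lies in $\cD$. Put $T(S)=(hE(S))_0$. The functor $(E^1)^{(-)}$ inverts $V\sr E(S)$. Hence $2^{T(S)}\sr2^{(hV)_0}$ is bijective, and so is $(hV)_0\sr T(S)$. It remains to show that the inclusion $S\subset T(S)$ is an equality.

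The non-empty sets $S$ with $E(S)\in\cD$ are closed under finite products and power sets. On them $T$ is a functor that preserves finite products, with $T(2)=2$ and $T(2^S)=2^{T(S)}$ compatibly with evaluation. Let $eq:S\times S\sr2$ be the equality predicate, and define $k:2\times S\times S\sr S$ by $k(1,x,y)=x$ and $k(0,x,y)=y$. The functor $T$ preserves the identities
$$eq(x,x)=1,\qquad k(1,x,y)=x,\qquad k(eq(x,y),x,y)=y.$$
So $T(eq)$ is the equality predicate of $T(S)$. The universal quantifier $2^S\sr2$ is equality with the constant function $1$, and so it is preserved too. By induction on formulas, a sentence about $S$ and given functions on it, with quantifiers over elements and subsets, holds in $S$ if and only if it holds in $T(S)$.

{\em Step 3: $T(S)=S$.} Let $v\in T(S)$. The subsets $A\subset S$ whose characteristic functions satisfy $T(\chi_A)(v)=1$ form an ultrafilter. If $S$ is finite it is principal.

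If $S$ is infinite, choose distinct $s_0,s_1,\ldots\in S$ and $g:S\sr S$ with $g(s_n)=s_{n+1}$. Given a partition $S=\coprod_{n\ge0}A_n$, let $f:S\sr S$ take $A_n$ to $s_n$. Every subset of $S$ that contains $s_0$ and is closed under $g$ contains the image of $f$. The same is then true in $T(S)$. Applying this to the subset $\{s_0,s_1,\ldots\}$ of $T(S)$ gives $T(f)(v)=s_n$ for some $n$, so that $A_n$ belongs to the ultrafilter. Thus the ultrafilter is countably complete, and by hypothesis it is principal.

If it is principal at $s$, then $T(eq)(s,v)=1$, so $v=s$.
\end{proof}

\begin{remark}
For $p=p_\kappa$ the first alternative of Theorem \ref{th.all} forces $h$ to take every context to a point. Indeed, in that case $hE^1$ is a point. The discrete complex $\{0,1\}$ is the fiber of $E^1\sr K(\mathbb Z/2,1)$, and $h$ preserves this pullback, so $h$ identifies the two vertices of $\{0,1\}$. For a context $V$ the morphism $V\amalg pt\sr\{0,1\}$ is a pullback of $p_\kappa$ with fibers $V$ and $pt$. Hence $hV\cong h(pt)$.

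Thus, if there is no measurable cardinal below $\kappa$, every $(\Pi,\lambda)$-homomorphism $CC(\sSet,p_\kappa)\sr CC(\sSet,p_{\kappa'})$, for any choice of $(\Pi,\lambda)$-structures, either collapses all contexts to a point or comes from a unique structure-preserving pullback square from $p_\kappa$ or $p_\kappa^{op}$ to $p_{\kappa'}$.
\end{remark}

\end{document}
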